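\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uh}{u^{\mathrm h}}
\newcommand{\Fh}{F^{\mathrm h}}
\newcommand{\vo}{v^{\mathrm o}}
\newcommand{\vr}{v^{\mathrm r}}

\title{The critical curves for Nakao's problem in four and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study Nakao's problem, the coupling of a semilinear damped wave equation and a semilinear wave equation with powers $p,q>1$, in $\R^n$ with $n\ge4$. For $n=4,5$ we solve it for all exponents: small smooth compactly supported data always give global solutions if and only if $\alpha=2(p+1)/(pq-1)$ satisfies $\alpha<n$ and $\alpha\le(n-1)p/2$. For every $n\ge6$ we show that a single curve does not give the answer. Above the expected curve lies a second region, in which arbitrarily small smooth radial data can fail to have a global radial weak solution. We find the boundaries of both regions when $2|p-q|\le pq-1$, and the first curve along its whole length when $n\le17$. The existence results need no symmetry.

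\medskip\noindent
\textbf{AMS Classification (2020)} Primary 35L71, 35L52; Secondary 35B33, 35B44
\end{abstract}

\section{Introduction}

This paper is about global existence and blow-up for the weakly coupled system
\begin{equation}\label{N}
\begin{cases}
u_{tt}-\Delta u+u_t=|v|^p,&x\in\R^n,\ t>0,\\
v_{tt}-\Delta v=|u|^q,&x\in\R^n,\ t>0,\\
(u,u_t,v,v_t)(0,x)=(u_0,u_1,v_0,v_1)(x),&x\in\R^n,
\end{cases}
\end{equation}
with $p,q>1$ and small data. M.~Nakao asked for the curve in the $p$--$q$ plane that separates the two behaviors. Throughout we write
\[
m=\frac{n-1}2,\qquad \alpha=\frac{2(p+1)}{pq-1},\qquad \beta=\frac{2(q+1)}{pq-1},
\]
so that $p\beta=\alpha+2$ and $q\alpha=\beta+2$.

Two related systems provide the background. If neither equation is damped, the relevant threshold is of Strauss type,
\[
\max\Big\{\frac{p+2+q^{-1}}{pq-1},\frac{q+2+p^{-1}}{pq-1}\Big\}=m,
\]
see \cite{DGM}. If both are damped, it is of Fujita type, $\max\{\alpha,\beta\}=n$, see \cite{SW,NW}. In higher dimensions the existence results for both systems come with further restrictions on $p$ and $q$.

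For \eqref{N}, Wakasugi \cite{Wa} proved blow-up in a range that includes $\alpha\ge n$, and includes all exponents when $n=1$. Chen and Reissig \cite{CR} used an iteration argument to add the range
\begin{equation}\label{CR}
\frac{2+p^{-1}}{pq-1}>m;
\end{equation}
see also Kita and Kusaba \cite{KK}. Global solutions were constructed by Georgiev and Kita \cite{GK1} for $n=3$ and by Chen \cite{Ch} for $n=2,3$. Recently Georgiev and Kita \cite{GK2} settled the case $n=3$, where global existence holds exactly when $\alpha<\min\{3,p\}$. Their proof uses pointwise bounds and the positivity of the propagators, which fails for $n\ge4$. None of these works on \eqref{N} contains an existence result for $n\ge4$.

Our aim is to treat $n\ge4$, including large exponents. There are two obstructions to global existence. The first acts at large times. A wave of size $t^{-m}$ on the light cone leaves behind $\int|v|^p\dd t\sim|x|^{-mp}$. This acts as an initial datum for the heat-like component $u$, and it has to be compared with the self-similar rate $|x|^{-\alpha}$. The second acts in bounded time. If $v$ vanishes on a piece of an incoming light cone, then $|v|^p$ creates a singularity of order $p+1$ in $u$. Near the tip of the cone this singularity has size $\rho^{p+1-m}$ at scale $\rho$, and it has to be compared with $\rho^{-\alpha}$. We prove that the second obstruction is absent for $n=4,5$ and present for every $n\ge6$, and that for a large range of exponents there is no third one.

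\section{Main results}

We first fix the notion of solution. Let $B_R=\{|x|<R\}$.

\begin{defn}
Let the data belong to $C_0^\infty(B_R)$. A global weak solution of \eqref{N} is a pair $(u,v)\in L^q_{\rm loc}\times L^p_{\rm loc}$ on $[0,\infty)\times\R^n$, supported in $\{|x|\le t+R\}$, such that
\begin{align*}
\iint u(\phi_{tt}-\Delta\phi-\phi_t)&=\iint|v|^p\phi+\int\big((u_0+u_1)\phi-u_0\phi_t\big)\big|_{t=0},\\
\iint v(\phi_{tt}-\Delta\phi)&=\iint|u|^q\phi+\int(v_1\phi-v_0\phi_t)\big|_{t=0}
\end{align*}
for all $\phi\in C_0^\infty([0,\infty)\times\R^n)$. We call $(p,q)$ a \emph{global pair} if for every $R$ there are $N$ and $\varepsilon_0>0$ with the following property: all data in $C_0^\infty(B_R)$ with $C^N$ norm at most $\varepsilon_0$ have a global weak solution, which is radial if the data are radial.
\end{defn}

The last requirement is automatic in any rotation invariant class in which solutions are unique. Put $p_*=\min\{p,q\}$ and $p^*=\max\{p,q\}$, and consider the conditions
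\begin{gather}
\alpha<n\quad\text{and}\quad\alpha\le mp,\tag{A}\label{A}\\
m-1-p_*<\min\Big\{\alpha,\ \beta,\ \frac3{p^*-1}\Big\}.\tag{B}\label{B}
\end{gather}
We state one existence result and two blow-up results.

\begin{prop}\label{P1}
Let $n\ge4$ and assume \eqref{A} and \eqref{B}. Then $(p,q)$ is a global pair. Both components of the solution belong to $C([0,\infty),H^1)\cap C^1([0,\infty),L^2)$, and they are bounded if $p_*>m-1$.
\end{prop}

\begin{prop}\label{P2}
Let $n\ge4$ and assume that \eqref{A} fails. If the data are nonnegative and $v_0+v_1\not\equiv0$, there is no global weak solution.
\end{prop}

\begin{prop}\label{P3}
Assume that $p_*$ is not an even integer and that
\begin{equation}\label{C}
p_*+\min\{\alpha,\beta\}<m-1,\qquad\max\{\alpha,\beta\}<m-1.
\end{equation}
Then there is a sequence of radial data, tending to zero in $C_0^\infty(B_5)$, none of which has a global radial weak solution.
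\end{prop}

Together they give the main theorem.

\begin{theorem}\label{T}
Let $n\ge4$ and $p,q>1$.
\begin{enumerate}
\item[(i)] If $n=4$ or $n=5$, then $(p,q)$ is a global pair if and only if \eqref{A} holds.
\item[(ii)] If $6\le n\le17$, the same equivalence holds in a neighborhood of the whole curve $\alpha=\min\{n,mp\}$.
\item[(iii)] For every $n\ge6$ there is a nonempty open set of pairs which satisfy \eqref{A} and are not global.
\item[(iv)] Let $2|p-q|\le pq-1$, which holds for example if $p=q$ or $p,q\ge2$. Assume that $p_*$ is not an even integer and $p_*+\min\{\alpha,\beta\}\ne m-1$. Then $(p,q)$ is a global pair if and only if \eqref{A} holds and
\[
p_*+\frac{2(p_*+1)}{pq-1}>\frac{n-3}2.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The left side of \eqref{B} is negative.

(ii) If $mp\ge n$, then $p>2$ and $\alpha<6$. So the curve is $\alpha=mp$. On it $\alpha,\beta>m$ and $p^*-1<pq-1<4/m$. Hence the open condition \eqref{B} holds there when $4(m-2)\le3m$, that is, when $n\le17$.

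(iii) For $p=7/5$ and $q>35$ we have $\alpha<1/10$ and $\beta<3/2$. Thus \eqref{A} and \eqref{C} hold near these pairs.

(iv) The hypothesis means $|\alpha-\beta|\le1$. Since $(p^*-1)\min\{\alpha,\beta\}=2+|\alpha-\beta|$, the last entry in \eqref{B} can be dropped. Also, the first inequality in \eqref{C} implies the second.
\end{proof}

\begin{remark}
The following questions remain open, all for $n\ge6$. We do not decide the pairs satisfying \eqref{A} that are covered by neither Proposition \ref{P1} nor Proposition \ref{P3}. Apart from the boundary case and the even integers excluded in (iv), such pairs have $2|p-q|>pq-1$ and hence $p_*<2$. For $n\ge18$ they include a piece of the curve $\alpha=mp$. Moreover, Proposition \ref{P3} does not exclude nonradial weak solutions with radial data.
\end{remark}

\subsection{Between the Fujita and Strauss exponents}

For $p=q$ condition \eqref{A} reads $p\ge p_{\rm N}(n)$, where
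\[
p_{\rm N}(n)=\frac12\Big(1+\sqrt{\frac{n+15}{n-1}}\Big).
\]
This number lies strictly between the Fujita and Strauss exponents. Unlike them, it belongs to the existence range. On the diagonal the second blow-up region is $p+2/(p-1)<(n-3)/2$, which is nonempty for $n\ge11$. For $n=11$, global existence fails for $1<p<p_{\rm N}\approx1.31$, holds for $p_{\rm N}\le p<2$, fails for $2<p<3$, and holds again for $p>3$.

\subsection{Comparison with previous results}

The inequality $\alpha>mp$ is \eqref{CR} with $p^{-1}$ replaced by $2p^{-1}$. So the curve of \cite{CR} is not critical. For $n=3$ the curve $\alpha=\min\{n,mp\}$ is the one found in \cite{GK2}. There the arc $\alpha=mp<n$ belongs to the blow-up range, whereas for $n\ge4$ it belongs to the existence range wherever \eqref{B} holds. Proposition \ref{P2} is the easy part of this paper. The case $\alpha\ge n$ is due to \cite{Wa}, and the other case compares a lower bound on the cone with a parabolic test function, as is done in \cite{GK2} for $n=3$.

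The proof of Proposition \ref{P1} uses norms in which the time integral is taken first. Such norms were used for three-dimensional waves by Beceanu and Goldberg \cite{BG}. Lemma \ref{L1}(i) is a dyadic form of the resolvent estimates of Kenig, Ruiz and Sogge \cite{KRS} and Guti\'errez \cite{Gu}. To reach the sharp condition we must differentiate $|f|^p$ more than $p$ times. In scalar function spaces this gain goes back to Bourdaud and Meyer \cite{BM} and Oswald \cite{Os}; see also \cite{RS}. Lemma \ref{L2} proves the mixed norm version that we need. Focusing in high dimensions also drives the blow-up example of Tao \cite{Ta}, which concerns a specially designed smooth nonlinearity.

\medskip\noindent\textbf{Notation.}
We write $\la y\ra=1+|y|$, and $N$ is a large integer. It is convenient to label the space $L^{n/a}(\R^n)$ by its \emph{index} $a$, because indices add in H\"older's inequality. For functions on $\R\times\R^n$ we put
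\[
\|f\|_{a,r}=\big\|\,\|f\|_{L^r_t}\big\|_{L^{n/a}_x},\qquad
\|f\|_{a,r;\rho}=\sup_{S\ge0}\la S\ra^\rho\|1_{t\ge S}f\|_{a,r}.
\]
The norm $\|f\|^*_{a,r}$ uses the weak space $L^{n/a,\infty}_x$. For $c\le a$, $\|f\|_{c|a}$ is the $L^{n/c}_y$ norm of $\|1_{|x-y|\le1}f\|_{a,2}$. Thus $\|f\|_{c|a}\lesssim\|f\|_{c,2}$, with equivalence if $a=c$. For $\lambda\in2^{\mathbb Z}$, $P_\lambda$ is the Littlewood--Paley projection to $\lambda/2\le|\xi|\le2\lambda$ in $x$. For a fixed $k>1$,
\[
[f]_a=\sup_\lambda(\lambda^{1/2}+\lambda^k)\|P_\lambda f\|_{a,2}.
\]
In $[f]_a^\Sigma$ the supremum is replaced by a sum, and $[f]_{c|a}$ is defined with $\|\cdot\|_{c|a}$. By Bernstein's inequality, a bound for a function with bounded spatial frequencies persists when the index is lowered.

\section{Proof of Proposition \ref{P1}}

\subsection{Linear estimates}

Let $W$ and $E$ be the forward solution operators of the wave and damped wave equations. They are space-time convolutions, with symbols
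\[
1_{t>0}\frac{\sin t|\xi|}{|\xi|}\qquad\text{and}\qquad 1_{t>0}\,e^{-t/2}\frac{\sin t\sqrt{|\xi|^2-1/4}}{\sqrt{|\xi|^2-1/4}}.
\]
Let $\chi_S$, $S=1,2,4,\dots$, be a smooth dyadic partition of unity on $[0,\infty)$, with $\chi_S$ supported in $[S/2,2S]$ for $S\ge2$ and $\chi_1$ in $[-2,2]$. For dyadic $T\ge1/\lambda$, let $W_{\lambda,T}$ have the kernel of $P_\lambda W$ multiplied by $\chi_{\lambda T}(\lambda t)$. Let $H_\tau$ be the kernel of $P_{\le1}E$ multiplied by $\chi_\tau(t)$.

On $|\xi|\le1/4$ the symbol of $E$ is a smooth multiple of $e^{t\mu(\xi)}$, with $\mu$ smooth and comparable to $-|\xi|^2$, up to an exponentially small term. On $1/4\le|\xi|\le2$ it is exponentially small with all derivatives. Hence
\begin{equation}\label{heat}
|\partial_t^j\nabla^iH_\tau(t,x)|\lesssim\tau^{-j-i/2-n/2}\la x/\sqrt\tau\ra^{-N},\qquad j=0,1,\quad i\ge0.
\end{equation}
For $0\le b\le n/2\le a\le n$ put
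\[
\nu(a,b)=\min\Big\{m-b,\ a-m-1,\ \frac{n+1}{2n}(a-b)-1\Big\}.
\]
We call $(a,b)$ \emph{admissible} if $\nu>0$, that is, if $b<m$, $a>m+1$ and $a-b>2-\frac2{n+1}$. We also set $\theta=1/p-1/2$.

\begin{lemma}\label{L1}
Let $2\le r\le\infty$.
\begin{enumerate}
\item[(i)] $\|W_{\lambda,T}F\|_{b,r}\lesssim\lambda^{a-b-3/2-1/r}(\lambda T)^{-\nu(a,b)}\|F\|_{a,2}$.
\item[(ii)] If $p<2$, $\nu(a,b)=m-b$ and $F$ is supported in $|t|+|x|\lesssim S$, then
\[
\|W_{\lambda,T}F\|_{b,p}\lesssim\lambda^{a-m-2}\,T^{b-m}S^\theta\|F\|_{a,2}.
\]
\item[(iii)] If $\lambda\ge2$, $(a,b')$ is admissible and $b'\le b\le c\le a$, then
\[
\|P_\lambda EG\|_{b,r}\lesssim\lambda^{a-b'-3/2-1/r}\|G\|_{c|a}.
\]
If $G=0$ for $t\ge S/2$, the norm over $t\ge S$ gains a factor $\la S\ra^{-N}$.
\end{enumerate}
The sources on the right sides may be replaced by their projections $P_\lambda F$, $P_\lambda G$ in (i) and (iii).
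\end{lemma}

\begin{proof}
In (i) and (ii) we rescale to $\lambda=1$. By stationary phase the kernel $K$ of $W_{1,T}$ satisfies
\begin{equation}\label{ker}
|K|+|\partial_tK|\lesssim T^{-m}\la t-|x|\ra^{-N}1_{0\le t\le2T}.
\end{equation}

(i) Let $r=2$. By Plancherel's theorem in $t$ and Minkowski's inequality, it suffices to bound the operator from $L^{n/a}$ to $L^{n/b}$ at each fixed time frequency $\omega$. Its multiplier is supported in $|\xi|\sim1$. It is $O(T\la T(|\omega|-|\xi|)\ra^{-N})$ for $T>1$, and $O(1)$ for $T=1$. So its norm on $L^2$ is $O(T)$. The Stein--Tomas theorem \cite{St} states that $\|\hat f\|_{L^2(\mathbb S^{n-1})}\lesssim\|f\|_{L^s}$ for $1\le s\le\frac{2(n+1)}{n+3}$. It gives the norm $O(T^{1/2})$ from $L^s$ to $L^2$, and by duality from $L^2$ to $L^{s'}$. Integrating \eqref{ker} in $t$ gives the norm $O(T^{-m})$ from $L^1$ to $L^\infty$. The Riesz--Thorin theorem now gives $T^{-\nu}$. The kernel is continuous at $t=0$, and $\partial_tK$ obeys the same bounds. The inequality $\|w\|_{L^\infty_t}^2\le2\|w\|_{L^2_t}\|w_t\|_{L^2_t}$ then yields all $r$.

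(ii) If $T\le S$, the output lives in $|t|\lesssim S$, and we use (i) and H\"older's inequality in $t$. If $1\le S\le T$, the same works in the region $|t-|x||\le CS$. Outside this region we use \eqref{ker} and $\|F\|_{L^1}\lesssim S^{n-a+1/2}\|F\|_{a,2}$, which gives $T^{b-m}S^{-N}\|F\|_{a,2}$. If $S\le1$, we use the last argument everywhere, noting that $S^{n-a+1/2}\le S^\theta$.

(iii) On $|\xi|\ge1$, the function $\exp(\pm it(\sqrt{|\xi|^2-1/4}-|\xi|))$ is a symbol of order zero whose bounds grow polynomially in $t$. So the dyadic time pieces of $P_\lambda E$ satisfy (i) and the rescaled form of \eqref{ker}, with an extra factor $\la T\ra^{-N}$. Let $Q,Q'$ be unit cubes at distance $D$. Use (i) for the pieces with $\la T\ra\gtrsim D$, and the kernel bound for the others. This gives
\[
\|1_QP_\lambda E1_{Q'}G\|_{b',r}\lesssim\lambda^{a-b'-3/2-1/r}\la D\ra^{-N}\|1_{Q'}G\|_{a,2}.
\]
Apply H\"older's inequality on $Q$ and sum over the cubes by Young's inequality. The second statement involves only pieces with $T\gtrsim S$.

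The proofs apply equally to a slightly wider projection, which gives the final assertion.
\end{proof}

\subsection{An estimate for the power nonlinearity}

\begin{lemma}\label{L2}
Let $1<k<p+1/2$, $0<b<n$, $0\le\iota<n$, $c=b+(p-1)\iota$ and $\max\{c,n/2\}\le a<n$. Then
\[
[\,|f|^p]_{c|a}\lesssim\|f\|_{\iota,\infty}^{p-1}\,[f]_b^\Sigma.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to one variable.}
Let $\Delta_h$ be the difference with step $h$ in a coordinate direction. In a translation invariant norm, $P_\lambda g$ is bounded by the sum over the directions of $\Delta^N_{1/\lambda}g$, for any fixed $N\ge1$. For $\lambda\le1$ we take $N=1$ and use $\|\Delta_hf\|_{b,2}\lesssim h^{1/2}[f]_b^\Sigma$.

For $\lambda>1$ we fix $N>k$ and a direction, and freeze $t$ and the other coordinates. Let $M$ be the maximal operator on the resulting line, and let $f_\mu$ be the Littlewood--Paley pieces of $f$ on it. Put
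\[
A=Mf,\qquad D=M(f')+\sum_{\mu\ge1}\mu^kMf_\mu,\qquad K=A^{p-1}D.
\]
The Fefferman--Stein inequality \cite{FS} says that $M$ is bounded on $L^s_xL^r_t$ for $1<s,r<\infty$. Hence $\|D\|_{b,2}\lesssim[f]^\Sigma_b$. Also $\|A\|_{\iota,\infty}\lesssim\|f\|_{\iota,\infty}$.

Let $J$ be the largest integer below $k$. We have $|f_\mu^{(j)}(x+y)|\lesssim\mu^j\la\mu y\ra Mf_\mu(x)$. Use Taylor's formula for $\mu\le1/|y|$, and this bound term by term for $\mu>1/|y|$. Where $D(x)<\infty$, we obtain a polynomial $\pi(y)=\sum_{j\le J}\pi_jy^j$, with $\pi_0=f(x)$ and $\pi_1=f'(x)$, such that
\begin{equation}\label{Tay}
|f(x+y)-\pi(y)|\lesssim|y|^kD(x)\quad(|y|\lesssim1),\qquad|\pi_j|\lesssim A(x)^{1-j/k}D(x)^{j/k}.
\end{equation}
For the second bound, average the first one to get $\ell^j|\pi_j|\lesssim A+\ell^kD$ for $\ell\le1$, and take $\ell^k=A/D$. If $A>D$, use $|\pi_j|\lesssim D$ for $j\ge1$ instead.

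\emph{Step 2: a pointwise bound.}
Let $Z=|f|^{p-k}|f'|^k$ where $f'\neq0$ if $k>p$, and $Z=0$ otherwise. We claim that for $0<h\le1$
\begin{equation}\label{pw}
\big|\Delta_h^N|f|^p(x)\big|\lesssim h^k\Big(\sum_{i=0}^NA(x+ih)^{p-1}D(x)+Z(x)\Big).
\end{equation}
If $h^kD(x)\ge A(x)$, then $|f(x+ih)|\lesssim h^kD(x)$, and the claim follows. Otherwise $|f|,|\pi|\lesssim A(x)$ at the points involved, so we may replace $f$ by $\pi$ with an error $O(h^kK(x))$.

Let $\varrho=\max_{j\ge1}h|\pi_j/\pi_0|^{1/j}$. If $\varrho$ is small, then $|\pi|\sim|\pi_0|$ on a complex disc of radius comparable to $h/\varrho$. Cauchy's estimate gives $|\Delta_h^N|\pi|^p|\lesssim|\pi_0|^p\varrho^k$. If $\varrho\gtrsim1$, we use $|\Delta_h^N|\pi|^p|\lesssim(\max_{j\ge1}|\pi_j|h^j)^p$. In both cases the bound has the form $h^kY^{p-k/j}|\pi_j|^{k/j}$, for some $j\ge1$ and some $Y$ with $|\pi_0|\lesssim Y\lesssim A$. If $k/j\le p$, this is $O(h^kK)$ by \eqref{Tay}. Since $k<2p$, the only other case is $j=1$ and $k>p$, which gives $h^kZ$. This proves \eqref{pw}.

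\emph{Step 3: the structure of the set where $Z$ is large.}
Let $k>p$ and fix $\sigma\in(k-p,1/2)$. Fix $x$ with $0<Z(x)<\infty$; the set where $Z=\infty$ is null. Put $w=|f'(x)|$, $\ell_0=|f(x)|/w$ and $\ell_i=2^i\ell_0$. Thus $Z(x)=w^p\ell_0^{p-k}$. We use the following fact for $\ell,\vartheta\le1$:
\begin{equation}\label{lin}
\begin{gathered}
\text{if }A(z)\gtrsim w\ell\text{ and }K(z)\le\vartheta w^p\ell^{p-k},\text{ then}\\
|f(z+y)-f(z)-f'(z)y|\lesssim\vartheta^{1/k}w|y|\quad\text{for }|y|\le4\ell.
\end{gathered}
\end{equation}
Indeed, $\epsilon=\ell^kD(z)/A(z)$ is at most $\vartheta(w\ell/A(z))^p$. By \eqref{Tay} the left side is bounded by a sum of terms $(|y|/\ell)A(z)\epsilon^e$, where $e=1$ or $e=j/k$ with $j\ge2$. Each such $e$ satisfies $pe\ge1$.

Let $c_0$ be a small constant. If $\ell_0\ge1/4$ or $K(x)\ge c_0Z(x)$, then $Z(x)\lesssim K(x)$. Otherwise let $i=i(x)\ge1$ be the least integer such that
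\[
\ell_i\ge1/2\qquad\text{or}\qquad\inf_{|z-x|\le\ell_i}K(z)\ge c_02^{-i\sigma}Z(x).
\]
We claim that
\begin{equation}\label{lin2}
|f(x+y)-f(x)-f'(x)y|\le w|y|/2\qquad\text{for }|y|\le\ell_i.
\end{equation}
For $|y|\le\ell_1$ this is \eqref{lin} with $z=x$. Suppose it holds up to $\ell_j$, where $1\le j<i$. Then $A(z)\gtrsim w\ell_j$ for $|z-x|\le\ell_j$. By the choice of $i$, \eqref{lin} applies at one such point $z$, with $\ell=\ell_j$ and $\vartheta_j=c_02^{-j(\sigma-k+p)}$. So $f$ is within $C\vartheta_j^{1/k}w\ell_j$ of an affine function on $|y|\le\ell_{j+1}$. The slopes of successive affine functions differ by $O(\vartheta_j^{1/k}w)$. The sum of these differences is small compared with $w$, and \eqref{lin2} follows by induction.

Let $I_x=[x-\ell_i,x+\ell_i]$. If $\ell_i\ge1/2$, then \eqref{lin2} gives $A,D\gtrsim w$ on $I_x$. So in all cases
\begin{equation}\label{por}
Z(x)\le C2^{i\sigma}\inf_{I_x}K.
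\end{equation}
By \eqref{lin2}, $f$ has a zero in $I_x$, and all its zeros in $I_x$ lie within $2^{1-i}\ell_i$ of $x$.

\emph{Step 4: a covering argument.}
Points with $i(x)\le2$ satisfy $Z\lesssim K$. Fix $i\ge3$ and $\Lambda>0$, and let $X$ be the set where $i(x)=i$ and $Z(x)>C2^{i\sigma}\Lambda$. By \eqref{por}, $I_x\subset\{K>\Lambda\}$ for $x\in X$. Vitali's lemma gives points $x'\in X$ such that the intervals $\frac18I_{x'}$ are disjoint, and every $\frac18I_x$ meets one of them with $|I_x|\le2|I_{x'}|$. The zero near $x$ then lies in $I_{x'}$, and therefore $|x-x'|\lesssim2^{-i}|I_{x'}|$.

Choose $s\in(1,2)$ with $1/s'>\sigma$. Let $M_s\phi=(M\phi^s)^{1/s}$, where only intervals of length at most $2$ are used. For $\phi\ge0$, H\"older's inequality gives
\[
\int_X\phi\lesssim2^{-i/s'}\sum_{x'}|I_{x'}|\inf_{I_{x'}}M_s\phi\lesssim2^{-i/s'}\int_{\{K>\Lambda\}}M_s\phi.
\]
Integrating in $\Lambda$ and summing in $i$, we get $\int Z\phi\lesssim\int K\,M_s\phi$.

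Now integrate over the frozen variables, with $\phi$ supported in a unit ball in $x$. Since $s<2\le(n/a)'<\infty$, the operator $M_s$ is bounded on $L^{(n/a)'}_xL^2_t$. Duality gives $\|Z\|_{c|a}\lesssim\|K\|_{c|a}\lesssim\|K\|_{c,2}$. The lemma follows from \eqref{pw} and H\"older's inequality.
\end{proof}

For $k\le p$ the term $Z$ is absent. So \eqref{pw} also gives, on an interval and with $\mathcal C^k$ the H\"older--Zygmund space,
\begin{equation}\label{Hol}
\|\,|f|^p\|_{\mathcal C^k}\lesssim\|f\|_\infty^{p-1}\|f\|_{C^s}\qquad(1<k\le p,\ s>k).
\end{equation}

\subsection{Iteration frame}

We first choose $k\in(3/2,p_*+1/2)$, $a_F,a_G\in(m+1,m+2)$ and $\iota_u,\iota_v\in[0,m)$ such that
\begin{gather}
a_F-\iota_v<k+\tfrac32,\qquad a_G-\iota_u<k+\tfrac32,\qquad a_F+a_G<n+2,\label{p1}\\
a_F-2+(p-1)\iota_v<a_G,\qquad a_G-2+(q-1)\iota_u<a_F.\label{p2}
\end{gather}
These conditions are symmetric in the two equations, so let $p\le q$. Put $\kappa=\max\{0,m-1-p\}$. By \eqref{B}, $(q-1)\kappa<3$ and $\kappa<\alpha\le2/(p-1)$. Hence there is $\sigma\in(0,1)$ with $(q-1)\kappa-2<\sigma<(2-(p-1)\kappa)/p$. For small $\epsilon>0$ take
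\[
k=p+\tfrac12-\epsilon,\quad a_G=m+1+\epsilon,\quad a_F=m+1+\sigma,\quad\iota_u=\kappa+3\epsilon,\quad\iota_v=\kappa+\sigma+2\epsilon.
\]
If $p_*>m-1$, we take instead $a_F=a_G=m+1+\epsilon$ and $\iota_u=\iota_v=0$.

Next we fix the decay rate $d$ of $u$. If $mp<n$, let $d=mp$. Otherwise choose $d<n$ larger than $\alpha$, $n/q$, $m+1$ and $a_F+a_G-2$. In both cases \eqref{A} gives
\begin{equation}\label{d}
m<d\le mp,\qquad qd\ge2+\frac{d+2}p,\qquad qd>m+\frac52.
\end{equation}
For the last inequality, note that $mp<n$ implies $p<8/3$, and that $n\ge m+5/2$. If $p<2$, then $d=mp$ and $qd\ge m+3+2\theta$.

We may also assume $a_G<d+1$. This is clear if $d\ge m+1$. If $d<m+1$, then $m(p^2-1)<3<m(pq-1)$. So $p<q$, and $a_G=m+1+\epsilon$ with $\epsilon$ as small as we like.

Let $\eta>0$ be small in terms of all these numbers, and put
\[
a_v=a_F-2+\eta,\qquad a_u=a_G-2+\eta,\qquad d'=\min\{d,m+3\}.
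\]
Then $a_u<d-1$. For $p<2$ we also put $a_1=m+2+2\theta\frac{n-2}{n+1}$, which is less than $n$ and less than $qd-1$.

Let $\varepsilon$ be the $C^N$ norm of the data. By a smooth cutoff in time, the free solutions can be written as $u^0+EG_0$ and $v^0+WF_0$. Here $u^0,v^0,F_0,G_0$ are supported in $\{0\le t\le1,\ |x|\le t+R\}$, and have as many spatial derivatives of size $O(\varepsilon)$ as we need. Given a source $F$ supported in $\{t\ge0,\ |x|\le t+R\}$, define
\begin{equation}\label{frame}
v=v^0+WF,\qquad G=G_0+|v|^p,\qquad u=u^0+EG.
\end{equation}
We seek $F$ with $F=F_0+|u|^q$. For $p\ge2$ let
\begin{equation}\label{N1}
\mathcal N(F)=[F]_{a_F}+[F]_{m+2+\eta}+\|WF\|^*_{d/p,p}.
\end{equation}
For $p<2$ we add to $\mathcal N(F)$ the two quantities
\begin{gather}
\|F\|_{a_F,2;\theta+\eta/2}+\sum_\pm\|F\|_{m+2\pm\eta,2;\theta\mp\eta/2},\label{N2}\\
\sum_{a\in\{a_F,a_1\}}\Big(\|F\|_{a,2}+\sup_\lambda\lambda^{2\theta}\|P_\lambda F\|_{a,2}\Big).\label{N3}
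\end{gather}
Intermediate indices are controlled by H\"older's inequality. The next three subsections prove:
\begin{equation}\label{key}
\text{if }\varepsilon\le\delta\le1\text{ and }\mathcal N(F)\le\delta,\text{ then }\mathcal N(|u|^q)\lesssim\delta^q.
\end{equation}
Constants may depend on the indices. Only finitely many indices are used in the end.

\subsection{Regularity estimates}\label{S:reg}

\emph{The component $v$.} We have
\begin{equation}\label{v}
[v]^\Sigma_b\lesssim\delta\quad(a_v\le b<m),\qquad\|v\|_{\iota,\infty}\lesssim\delta\quad(\iota_v\le\iota<m).
\end{equation}
For the first bound use Lemma \ref{L1}(i) with $a=b+2-\eta$ for $\lambda\ge1$, and with $a=b+2+\eta$ for $\lambda<1$. For the second use $a=\max\{a_F,\iota+2+\eta\}$. The resulting power $a-\iota-3/2$ of $\lambda$ lies in $(1/2,k)$ by \eqref{p1}.

\emph{The low frequencies of $u$.} Write $u=U+\uh$, where $U=\sum_\tau U_\tau$ and $U_\tau=H_\tau*G$. The function $g=\|G\|_{L^1_t}$ has norm $O(\delta)$ in $L^{n/d,\infty}$, by \eqref{N1}. So \eqref{heat} and Young's inequality give, for $0\le b<d$ and $1\le r\le\infty$,
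\begin{equation}\label{U}
\|\partial_t^j\nabla^iU_\tau\|_{b,r}\lesssim\delta\,\tau^{1/r-(d-b)/2-j-i/2}.
\end{equation}
Summing in $\tau$, we find that $\|U\|_{b,\infty}$ and $\|\nabla U\|_{b,2}$ are $O(\delta)$ for $b<d$. Also $[U]^\Sigma_b\lesssim\delta$ for $b<d-1/2$, because $\sum_\lambda\lambda^{1/2}\min\{1,(\lambda\sqrt\tau)^{-1}\}\lesssim\tau^{-1/4}$.

\emph{The high frequencies of $u$.} We use Lemma \ref{L1}(iii) in the following form. Suppose that $\|G\|_{c|\max\{c,a_G\}}\lesssim1$ for $c\in[c_1,c_2)$, where $c_1\le a_G$ and $c_1<c_2\le n$. Then for $0\le b<c_2$ and $\lambda\ge2$,
\begin{equation}\label{E}
\|P_\lambda EG\|_{b,r}\lesssim\lambda^{e+1/2-1/r},\quad\text{where}\quad
\begin{cases}
e=a_G-2-b&\text{if }b\le a_u,\\
e<0&\text{if }a_u\le b<m+2,\\
e>b-m-2\text{ is arbitrary}&\text{if }b\ge m+2.
\end{cases}
\end{equation}
To see this, take $c=\max\{b,c_1\}$ and $a=\max\{b,a_G\}$. Take $b'=b$ in the first case, $b'$ slightly above $a-2$ in the second, and $b'$ slightly below $m$ in the third.

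By Lemma \ref{L2} and \eqref{v}, $[G]_{c|\max\{c,a_G\}}\lesssim\delta$ for $a_v+(p-1)\iota_v\le c<\min\{mp,n\}$. The lower endpoint is below $a_G$ by \eqref{p2}. So \eqref{E} holds with an extra factor $\delta\lambda^{-k}$. Using \eqref{p1} and $k>3/2$, we obtain
\begin{equation}\label{u}
\begin{gathered}
\|\uh\|_{b,2}+[\uh]^\Sigma_b\lesssim\delta\qquad(a_u\le b<\min\{d,m+2\}),\\
\|\uh\|_{\iota,\infty}+\|U\|_{\iota,\infty}\lesssim\delta\qquad(\iota_u\le\iota<d').
\end{gathered}
\end{equation}

\emph{The source $|u|^q$.} Let $b$ run through $[a_u,\min\{d-1/2,m+2\})$ and $\iota$ through $[\iota_u,d')$. Then $b+(q-1)\iota$ runs through an interval. Its lower end is below $a_F$ by \eqref{p2}. Its upper end is above $m+2$; for $d\le m+5/2$ this is the last inequality in \eqref{d}. Put $\Fh=|u|^q-|U|^q$, so that $|\Fh|\lesssim(|U|+|\uh|)^{q-1}|\uh|$. Lemma \ref{L2} and H\"older's inequality give
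\begin{equation}\label{F}
[\,|u|^q]_a+\|\Fh\|_{a,2}\lesssim\delta^q\qquad(a_F\le a\le m+2+\eta).
\end{equation}

\emph{The quantity \eqref{N3}.} Let $p<2$. We first show that
\begin{equation}\label{star}
m(q-1)\ge4\theta-3/2.
\end{equation}
If not, then $p<8/7$ and $m(q-1)<4/p-7/2<1/2$. Since $m(pq-1)\ge2+2/p$, it follows that $m(p-1)>2/p+7p/2-2>7/2$. In particular $q<p$. But then \eqref{B} gives $m(p-1)<3+(p-1)(q+1)<7/2$, a contradiction.

By \eqref{E}, for $a_u\le b<\min\{d,m+2+k-2\theta\}$ and spatial steps $|h|\le1$,
\[
\|\uh\|_{b,2}+|h|^{-2\theta}\|\Delta_hu\|_{b,2}\lesssim\delta.
\]
For these $b$ and for $\iota\in[\iota_u,d')$, the sums $b+(q-1)\iota$ cover $[a_F,a_1]$. This follows from $qd'>a_1$ and \eqref{star}. So $\Fh$ and $|h|^{-2\theta}\Delta_h|u|^q$ are $O(\delta^q)$ in the norms $\|\cdot\|_{a,2}$ with $a\in[a_F,a_1]$. Finally $\|U\|_{a/q,2q}\lesssim\delta$ for $a<qd-1$, by \eqref{U}. This bounds \eqref{N3} for $|u|^q$.

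\subsection{Decay estimates for $p<2$}\label{S:dec}

Bounded values of $S$ in \eqref{N2} are covered by Section \ref{S:reg}, so fix $S\ge2$. Split
\[
v=\vo+\vr,\qquad\vo=\sum_{T>S/8}\sum_\lambda W_{\lambda,T}F,
\]
into an old and a recent part. In the next two displays, norms are taken over $t\ge S/2$. First,
\begin{equation}\label{vo}
\|\vo\|_{b,2}\lesssim\delta S^{-2\theta}\qquad(\min\{a_v,m-2\theta\}\le b\le m-2\theta).
\end{equation}
Indeed, $a=b+a_1-m+2\theta$ lies in $[a_F,a_1]$, and $\nu(a,b)\ge2\theta$. The third entry of $\nu$ equals $2\theta+(1-\theta)/n$. Lemma \ref{L1}(i) gives the factor $\lambda^{a_1-m-2}T^{-2\theta}$. Since $0<a_1-m-2<2\theta$, we can sum in $\lambda$ using \eqref{N3}.

The part $\vr$ depends only on $F$ at times $t\ge S/4$. So \eqref{N2} gives
\begin{equation}\label{vr}
\|\vr\|_{b,2}\lesssim\delta S^{-\theta-\eta/2}\quad(a_v\le b<m-\eta),\qquad\|\vr\|_{m-\eta/2,2}\lesssim\delta S^{-\theta-\eta/4}.
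\end{equation}
For the first bound take $a=b+2-\eta$ if $\lambda\ge1$, and $a=m+2-\eta$ if $\lambda<1$. For the second take $a=m+2\pm\eta$, and sum $S^{-\theta}\lambda^{\eta/2}\min_\pm(\lambda\sqrt S)^{\pm\eta}$ over $\lambda$.

On $t\ge S/2$ we have $G=|v|^p$. Split it as $G^{\rm o}+G^{\rm r}$ according to which of $|\vo|$, $|\vr|$ is larger. Then $G^i\lesssim|v|^{p-1}|v^i|\lesssim|v^i|^p$ for $i={\rm o},{\rm r}$.

\emph{Decay of $\uh$.} By \eqref{v}, \eqref{vo} and \eqref{vr}, each $G^i$ is $O(\delta S^{-\theta-\eta/2})$ in the norms $\|\cdot\|_{c,2}$. Here $c$ runs through an interval that starts below $a_G$ and reaches $d-2\theta$. We apply \eqref{E} to $G^i$, and the second statement of Lemma \ref{L1}(iii) to the times $t<S/2$. This gives $\|\uh\|_{b,2;\theta+\eta/2}\lesssim\delta$ for $a_u\le b<\min\{m+2,d-2\theta\}$. Again the sums $b+(q-1)\iota$ extend beyond $m+2$; for $d\le m+3$ use $qd\ge m+3+2\theta$. Hence
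\begin{equation}\label{Fh}
\|\Fh\|_{a,2;\theta+\eta/2}\lesssim\delta^q\qquad(a_F\le a\le m+2+\eta).
\end{equation}

\emph{Decay of $U$.} By \eqref{vo} and \eqref{vr}, $\|G^i\|_{d-\zeta_i,2/p}\lesssim\delta S^{-p\theta-\zeta_i/2}$, where $\zeta_{\rm o}=2-p$ and $\zeta_{\rm r}=p\eta/2$. We also know that $\|G^i\|^*_{d,1}\lesssim\delta$. Interpolating these with weights $1/q$ and $1-1/q$ gives
\begin{equation}\label{Gi}
\|G^i\|^*_{d-\zeta_i/q,\,r}\lesssim\delta S^{-(p\theta+\zeta_i/2)/q},\qquad 1/r=1-p\theta/q.
\end{equation}
Put
\[
b_\pm=d-\frac{2/p\mp\eta}q,\qquad\rho_\pm=\frac{\theta\mp\eta/2}q,\qquad\gamma=\frac{(p-1)\theta}{2q}.
\]
Then $0<b_\pm<d-\zeta_i/q$, because $2-p<2/p$. For $j=0,1$ we claim that
\begin{equation}\label{Ut}
\|1_{t\ge S}\,\partial_t^jU_\tau\|_{b_\pm,2q}\lesssim\delta\,\tau^{-j}\min\{\tau^{-\rho_\pm},\ S^{-\rho_\pm}(\tau/S)^\gamma\}.
\end{equation}
The first bound is \eqref{U}, and it suffices for $\tau>S/4$. For $\tau\le S/4$ only times $t\ge S/2$ of $G$ contribute. Young's inequality, \eqref{heat} and \eqref{Gi} then give
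\[
\delta\,\tau^{-j-\rho_\pm}(\tau/S)^{(p\theta+\zeta_i/2)/q}.
\]
Since $p\theta/q-\rho_\pm\ge\gamma$, the claim follows.

We sum \eqref{Ut} in $\tau$ and note that $qb_\pm\ge m+2\pm\eta$. With Bernstein's inequality we get
\[
\|\,|U|^q\|_{a,2;\theta\mp\eta/2}\lesssim\delta^q\qquad(a\le m+2\pm\eta).
\]
Together with \eqref{Fh}, this bounds \eqref{N2} for $|u|^q$.

We also need regularity in time. Let $F_S=\chi_S(t)1_{|x|\le2S+R}|U|^q$. Using both cases $j=0,1$ of \eqref{Ut}, we have $\sum_\tau\min\{1,|h|/\tau\}(\tau/S)^\gamma\lesssim(\la h\ra/S)^\gamma$, and therefore
\begin{equation}\label{mod}
\|F_S-F_S(\cdot-h)\|_{m+2+\eta,2}\lesssim\delta^qS^{-\theta+\eta/2}(\la h\ra/S)^\gamma
\end{equation}
for time shifts $|h|\le S/8$.

\subsection{The time integral of $|v|^p$}

It remains to prove $\|W|u|^q\|^*_{d/p,p}\lesssim\delta^q$. For $p\ge2$ let $F^{\rm l}=|U|^q$. For $p<2$ let $F^{\rm l}=\sum_SF_S$, and multiply $\Fh$ by the same cutoff $\sum_S\chi_S1_{|x|\le2S+R}$. This cutoff equals $1$ on the support of $u$, so $|u|^q=F^{\rm l}+\Fh$ in both cases.

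Let $Q_\lambda$ be convolution in time with $\phi_\lambda(t)=\lambda\phi(\lambda t)$, where $\hat\phi\in C_0^\infty(-1/4,1/4)$ and $\int\phi=1$. We decompose
\begin{align*}
W|u|^q&=\sum_{\lambda\le1}P_\lambda WQ_\lambda F^{\rm l}+\sum_{\lambda\le1}P_\lambda W(1-Q_\lambda)F^{\rm l}+P_{\le1}W\Fh+P_{>1}W|u|^q\\
&=:w_1+w_2+w_3+w_4.
\end{align*}

\emph{The term $w_1$.} The symbol $|\xi|^2-\omega^2$ does not vanish on the frequency support of $P_\lambda Q_\lambda$. So the kernel of $P_\lambda WQ_\lambda$ is $\lambda^{n-1}$ times a Schwartz function of $(\lambda t,\lambda x)$. From this and \eqref{heat} we get, pointwise in $x$,
\[
\|w_1\|_{L^p_t}\lesssim\la x\ra^{2-n}*\|U\|_{L^{pq}_t}^q,\qquad\|U\|_{L^{pq}_t}\lesssim\la x\ra^{2/(pq)-n}*g.
\]
For $c<n$, convolution with $\la x\ra^{s-n}$ maps the weak space of index $c$ to that of any index in $(0,c-s]$. We have $d/p+2\le qd-2/p$ by \eqref{d}. We also have $d/p+2\le m+2<n$, since $n\ge4$. Hence $\|w_1\|^*_{d/p,p}\lesssim\delta^q$.

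\emph{The terms $w_2,w_3,w_4$.} For each of them, let $w_{\lambda,T}$ be the piece defined with $W_{\lambda,T}$. We show that, for $b=m\pm\eta$,
\begin{equation}\label{pieces}
\|w_{\lambda,T}\|_{b,p}\lesssim\delta^q\,T^{b-m}\min\{\lambda,1/\lambda\}^{\eta/2}.
\end{equation}
This implies $\|w_j\|^*_{m,p}\lesssim\delta^q$. Indeed, use $b=m+\eta$ for $T\le T_0$ and $b=m-\eta$ for $T>T_0$, and apply Chebyshev's inequality at height $\delta^qT_0^{-m}$. (This summation device is due to Bourgain.) Below we always have $a\ge m+2-\eta$, so that $\nu(a,b)=m-b$. For $w_2$ we use the formula
\[
(1-Q_\lambda)f=\int\phi_\lambda(h)\big(f-f(\cdot-h)\big)\dd h.
\]

Let $p<2$. We apply Lemma \ref{L1}(ii) to the dyadic time pieces of the source. For $w_4$ take $a=m+2-\eta$; by \eqref{N2} the result is $\delta^qT^{b-m}\lambda^{-\eta}S^{-\eta/2}$. For $w_3$ take $a=m+2+\eta$; by \eqref{Fh} the result is $\delta^qT^{b-m}\lambda^\eta S^{-\eta/2}$. For $w_2$ take the same $a$. We use \eqref{mod} for $|h|\le S/8$, and otherwise treat $F_S$ and its translate separately. The result is
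\[
\delta^qT^{b-m}\lambda^\eta S^{\eta/2}\min\{1,(\lambda S)^{-\gamma}\}.
\]
Since $\gamma>\eta/2$, summation in $S$ gives \eqref{pieces}. As $d/p=m$, this finishes the case $p<2$.

Let $p\ge2$. Lemma \ref{L1}(i) gives the factor $T^{b-m}\lambda^{a-m-3/2-1/p}$. For $w_3$ and $w_4$, use \eqref{F} with $a=m+2+\eta$. For $w_2$, choose $s\in(0,1/p)$ with $s>m+2+2/p-qd$, which is possible by \eqref{d}. Put $\gamma'=1/2-1/p+s$ and $a=m+2+s+\eta$. Then $a<n$ and $a<qd-1+2\gamma'$. By \eqref{U}, $\|U-U(\cdot-h)\|_{c,2}\lesssim\delta|h|^{\gamma'}$ for $c<d-1+2\gamma'$. Combining this with the bound for $\|U\|_{\iota,\infty}$, $\iota<d$, gives
\[
\|(1-Q_\lambda)F^{\rm l}\|_{a,2}\lesssim\delta^q\lambda^{-\gamma'}.
\]
The total power of $\lambda$ is $\eta$, and \eqref{pieces} follows.

Finally, suppose $d/p<m$. For $w_2$ and $w_3$ we lower the index by Bernstein's inequality. For $w_4$, the proof of \eqref{v} and \eqref{F} bound $\|w_4\|_{a_v,2}$ and $\|w_4\|_{\iota_v,\infty}$. They therefore bound $\|w_4\|_{c,p}$, where $pc=2a_v+(p-2)\iota_v<a_v+a_G<d$. Interpolation between the indices $c$ and $m$ gives the index $d/p$. This completes the proof of \eqref{key}.

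\subsection{Iteration argument}

The source $F_0$ can be treated like $\Fh$, so $\mathcal N(F_0)\lesssim\varepsilon$. Define $u_{(j)},v_{(j)}$ from $F_j$ by \eqref{frame}, and put $F_{j+1}=F_0+|u_{(j)}|^q$. By \eqref{key}, $\mathcal N(F_j)\le\delta:=C\varepsilon$ for all $j$, if $\varepsilon$ is small.

We prove convergence in norms with the weight $e^{-t}$. This weight does not increase the operator norms in Lemma \ref{L1}(i) and (iii), because the kernels live in $t\ge0$ and $e^{-|t|}$ is an average of the modulations $e^{i\omega t}$. With this weight, $P_{\le1}W$ and $P_{\le1}E$ are bounded from any index to any smaller or equal one.

Let $\Gamma_j=\|e^{-t}(F_j-F_{j-1})\|_{a_F,2}$. Then $\|e^{-t}(v_{(j)}-v_{(j-1)})\|_{a_v,2}\lesssim\Gamma_j$. By \eqref{v} and \eqref{E},
\[
\|e^{-t}(u_{(j)}-u_{(j-1)})\|_{b,2}\lesssim\Gamma_j\qquad(a_u\le b<\min\{m+2,\ a_v+(p-1)m\}).
\]
This range is nonempty, since $a_v+(p-1)m>d-1>a_u$. Moreover $(p-1)m+(q-1)d'>2$: this follows from \eqref{A} if $d'=mp$, and otherwise $(p-1)m>2$. So $a_F=b+(q-1)\iota$ for some such $b$ and some $\iota\in[\iota_u,d')$. By \eqref{u}, $\Gamma_{j+1}\lesssim\delta^{q-1}\Gamma_j$.

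Hence the iterates and their nonlinear terms converge in $L^1_{\rm loc}$. The limit is a global weak solution, and the bounds pass to the limit by Fatou's lemma. The construction preserves radial symmetry. Since $k>3/2$ exceeds $a_F-n/2$ and $a_G-n/2$, Bernstein's inequality gives $|u|^q,|v|^p\in L^2_{\rm loc}$. So the solution lies in the energy class. If $p_*>m-1$, then $\iota_u=\iota_v=0$ and the solution is bounded. \qed

\section{Proof of Proposition \ref{P2}}\label{S:blow}

Suppose that a global weak solution exists. As in \cite{YZ}, let $\Phi(x)=\int_{\mathbb S^{n-1}}e^{x\cdot\omega}\dd\omega$. Then $\Delta\Phi=\Phi$ and $\Phi\lesssim\la x\ra^{-m}e^{|x|}$. The function $y(t)=\int v\Phi\dd x$ satisfies $y''\ge y$, so $y\gtrsim e^t$ for $t\ge1$. H\"older's inequality on $|x|\le t+R$ gives
\begin{equation}\label{low}
\int|v(t,x)|^p\dd x\gtrsim t^{n-1-mp}\qquad(t\ge1).
\end{equation}

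Next we use the test function method \cite{Zh}. Let $\psi$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\phi=(\psi(t/T)\psi(|x|^2/T))^N$ for large $T$. Then $|\phi_{tt}|+|\phi_t|+|\Delta\phi|\lesssim T^{-1}\phi^{1/p_*}$, and these derivatives vanish for $t+|x|^2\le T$. Let $I=\iint|v|^p\phi$ and $J=\iint|u|^q\phi$, and let $\tilde I$ be the part of $I$ over $t+|x|^2\ge T$. With $V=T^{1+n/2}$, the signs of the data and H\"older's inequality give
\[
I/V\lesssim T^{-1}(J/V)^{1/q},\qquad J/V\lesssim T^{-1}(\tilde I/V)^{1/p}.
\]
Therefore
\[
I\lesssim T^{\frac{n-\alpha}2(1-\frac1{pq})}\tilde I^{\frac1{pq}},\qquad\text{and so}\qquad I\lesssim T^{(n-\alpha)/2}.
\]
If $\alpha\ge n$, then $v\in L^p$. So $\tilde I\to0$, hence $I\to0$ and $v=0$, contrary to \eqref{low}. If $mp<\alpha<n$, we integrate \eqref{low} over $t\le\sqrt T/2$ and obtain $I\gtrsim T^{(n-mp)/2}$. This is again a contradiction for large $T$. \qed

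\section{Proof of Proposition \ref{P3}}

The argument does not depend on which equation is damped. We therefore allow damping terms $\mu_1u_t$ and $\mu_2v_t$ with $\mu_1,\mu_2\in\{0,1\}$, and assume $p\le q$. Then \eqref{C} says that
\[
\alpha\le\beta<m-1,\qquad\kappa:=m-\alpha-p-1>0.
\]
All data will be radial and supported in $3<r<5$, where $r=|x|$. Suppose that $(u,v)$ is a global radial weak solution. The function $\tilde u=r^me^{\mu_1t/2}u$ satisfies
\begin{equation}\label{1d}
\tilde u_{tt}-\tilde u_{rr}+\Big(\frac{m(m-1)}{r^2}-\frac{\mu_1^2}4\Big)\tilde u=r^me^{\mu_1t/2}|v|^p\qquad(r>0),
\end{equation}
and $\tilde v=r^me^{\mu_2t/2}v$ satisfies the analogous equation. In the region $r>t$, d'Alembert's formula shows that the solution is continuous, since the right sides are locally integrable. It is then unique there by Gronwall's lemma, and smooth near any point of $\{t=0,\ r>0\}$ at which $u_0,v_0>0$.

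\subsection{A universal upper bound}

\begin{lemma}\label{L3}
For $r\le9/4$ we have $|u|\lesssim r^{-\alpha}$ and $|v|\lesssim r^{-\beta}$ almost everywhere.
\end{lemma}

\begin{proof}
Extended by zero to $t<0$, the pair is a weak solution in $\R\times B_3$. We apply the test function argument of Section \ref{S:blow} on a space-time ball of radius $2\rho\le1$ in this cylinder, with $\rho^{-2}$ in place of $T^{-1}$. It shows that the averages of $|u|$ and $|v|$ on the concentric ball of radius $\rho$ are $O(\rho^{-\alpha})$ and $O(\rho^{-\beta})$.

Let $w$ be a space-time mollification of $u$, with a small nonnegative kernel that is radial in $x$. On $r\le5/2$ it is smooth and bounded, has the same bounds on averages, and satisfies $w_{tt}-\Delta w+\mu_1w_t\ge0$. Put $\omega(r)=r(5/2-r)$ and $M=\sup_{r<5/2}\omega^\alpha|w|<\infty$.

Fix a point $P=(t_0,r_0)$. Let $\tilde w=r^me^{\mu_1(t-t_0)/2}w$ and $L_\pm=\partial_t\pm\partial_r$. As in \eqref{1d}, $L_+L_-\tilde w\ge-Cr^{-2}|\tilde w|$. Also $L_\pm\tilde w=0$ at $r=0$. Integrate along the incoming characteristic to the axis, and along the outgoing characteristic from the axis. Since $\alpha<m-1$, we obtain at all points within $\omega(r_0)/10$ of $P$
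\[
L_+\tilde w\le K,\qquad-L_-\tilde w\le K,\qquad\text{where }K=CMr_0^{m-1}\omega(r_0)^{-\alpha}.
\]
Let $\ell=\sigma\omega(r_0)$ with $\sigma$ small. For $0\le s,s'\le\ell$ and $e=(s-s',s+s')$, it follows that
\[
\tilde w(P+e)-2K\ell\le\tilde w(P)\le\tilde w(P-e)+2K\ell.
\]
Averaging in $s,s'$ gives $|\tilde w(P)|\lesssim r_0^m\ell^{-\alpha}+K\ell$. Hence $M\le C\sigma^{-\alpha}+C\sigma M$, and $M$ is bounded independently of the mollification. The same proof applies to $v$.
\end{proof}

\subsection{Zeros on an incoming cone}

\begin{lemma}\label{L4}
Suppose that $u_0,v_0>0$ at $r=4$. Then the ray $t+r=4$ contains no segment in $\{r>t\}$ on which $v=0$ and $(\partial_t+\partial_r)v\ne0$.
\end{lemma}

\begin{proof}
Use the coordinates $\sigma=t+r-4$ and $y=(4+r-t)/2$. The ray is $\sigma=0$, on which $y=r$, and $\partial_t^2-\partial_r^2=-2\partial_\sigma\partial_y$. Choose $y_0<4$ close to $4$, and then $c>0$ small, so that the solution is smooth near $\{y=y_0,\ |\sigma|\le cy_0\}$. For $0<y\le y_0$ and $|z|\le c$ put
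\[
u_y(z)=y^{\alpha-m}\tilde u(yz,y),\qquad v_y(z)=y^{\beta-m}\tilde v(yz,y),
\]
where the arguments of $\tilde u,\tilde v$ are $(\sigma,y)$. These functions are uniformly bounded, by Lemma \ref{L3} and by continuity in $r>t$. Integrating \eqref{1d} gives, for almost every $y$,
\begin{equation}\label{tr}
\partial_\sigma\tilde u(\sigma,y)=\partial_\sigma\tilde u(\sigma,y_0)+\int_y^{y_0}\rho^{m-\alpha-2}f_\rho(\sigma/\rho)\dd\rho,\qquad f_\rho=b_\rho u_\rho+c_\rho|v_\rho|^p.
\end{equation}
Here $b_\rho$ and $c_\rho>0$ are smooth in $z$, uniformly in $\rho$. The analogous formula holds for $\tilde v$, with $\beta$ in place of $\alpha$.

Let $X_s(y)=1+\|u_y\|_{C^s}+\|v_y\|_{C^s}$. By \eqref{tr}, locally uniformly in $y>0$, the functions $u_y,v_y$ are Lipschitz, and then $C^{1,1}$. For noninteger $s\in(2,p+1)$, we take H\"older seminorms in \eqref{tr} and use \eqref{Hol} and $\beta\ge\alpha$. With $e=m-\alpha-s>0$ this gives
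\[
y^eX_s(y)\lesssim1+\int_y^{y_0}\rho^eX_{s-1/2}(\rho)\frac{\mathrm d\rho}\rho.
\]
By induction $X_s$ is locally bounded. Interpolation with the uniform bound gives $X_{s-1/2}\lesssim X_s^{1-1/(2s)}$. Thus $Y=y^eX_s$ satisfies
\[
Y(y)\lesssim1+\int_y^{y_0}\rho^{e/(2s)}Y(\rho)^{1-1/(2s)}\frac{\mathrm d\rho}\rho,
\]
and is bounded. Interpolating again, $X_{s'}\lesssim y^{-es'/s}$ for $s'<s$. As $s\uparrow p+1$ and $s'\downarrow p$, the exponent $es'/s$ tends to $\kappa p/(p+1)<\kappa$. So for some $s'>p$,
\begin{equation}\label{dom}
\int_0^{y_0}\rho^{\kappa-1}X_{s'}(\rho)\dd\rho<\infty.
\end{equation}

Since $p$ is not an even integer, $|z|^p$ is not a polynomial. So there is $\chi\in C_0^\infty(-1,1)$ whose moments of order at most $p+1$ vanish, with $\int\chi(z)|z|^p\dd z=1$. Pair \eqref{tr} with $h^{-p-1}\chi(\sigma/h)$, for some $y\in[h/c,2h/c]$, and let $h\to0$. After an integration by parts, the left side is $O(h^\kappa)$. The smooth term on the right tends to zero as well. Hence
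\[
\int_y^{y_0}\rho^{\kappa-1}\Theta(\rho,h/\rho)\dd\rho\to0,\qquad\Theta(\rho,\epsilon)=\epsilon^{-p}\int\chi(z)f_\rho(\epsilon z)\dd z.
\]
By \eqref{Hol} with $k=p$, $|\Theta|\lesssim X_{s'}(\rho)$. If $v_\rho(0)\ne0$, then $f_\rho$ is smoother than order $p$ near $0$, and $\Theta\to0$ as $\epsilon\to0$. If $v_\rho(0)=0$, then $\Theta\to c_\rho(0)|v_\rho'(0)|^p$. By \eqref{dom} and dominated convergence,
\[
\int_{\{\rho\le y_0:\ v_\rho(0)=0\}}\rho^{\kappa-1}c_\rho(0)|v'_\rho(0)|^p\dd\rho=0.
\]
This proves the lemma.
\end{proof}

\subsection{Construction of the data}

It remains to find small smooth data for which such a segment occurs. Let $X=4-t-r$ and $Y=4+t-r$, and consider the small triangle $\mathcal T=\{0\le X\le Y\le\ell\}$. Its side $X=Y$ lies in $t=0$, and its side $X=0$ lies on the ray. Write $(\tilde u,\tilde v)=\varepsilon(U,V)$ with $0<\varepsilon\le1$. The system becomes
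\[
U_{XY}=f_1:=b_1U+\varepsilon^{p-1}c_1|V|^p,\qquad V_{XY}=f_2:=b_2V+\varepsilon^{q-1}c_2|U|^q,
\]
with smooth coefficients. Let $\varphi(Y)=\exp(-1/(\ell/2-Y))$ for $Y<\ell/2$, and $\varphi=0$ otherwise. We solve
\[
U=1-\int_X^Y\!\!\int_{X'}^Yf_1\dd Y'\dd X',\qquad V=\varphi(Y)+X+\int_0^X\!\!\int_{X'}^Yf_2\dd Y'\dd X'.
\]
For small $\ell$, independent of $\varepsilon$, the contraction principle gives a continuous solution with $|U-1|\le1/2$ and $|V_X-1|\le1/2$. In particular $V\sim\varphi(Y)+X$. On the segment $X=0$, $\ell/2\le Y\le\ell$, we have $V=0$ and $V_X\ne0$.

We must check that the Cauchy data on $X=Y$ are smooth. We have
\begin{equation}\label{der}
\begin{aligned}
U_X&=\int_X^Yf_1(X,Y')\dd Y',&\qquad U_Y&=-\int_X^Yf_1(X',Y)\dd X',\\
V_X&=1+\int_X^Yf_2(X,Y')\dd Y',&V_Y&=\varphi'(Y)+\int_0^Xf_2(X',Y)\dd X'.
\end{aligned}
\end{equation}
Let $\mathcal T'$ be the part of $\mathcal T$ where $X\ge\ell/8$ or $Y\le\ell/4$. It is a neighborhood of the side $X=Y$ in $\mathcal T$, it is stable under decreasing $Y$, and $V$ is bounded below on it. We prove by induction on $j$, with bounds uniform in $\varepsilon$:
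\begin{enumerate}
\item[(a)] $U,V\in C^j(\mathcal T')$;
\item[(b)] for $i\le j$, the derivatives $\partial_Y^iU$ and $\partial_Y^iV$ are continuous on $\mathcal T$, and $|\partial_Y^i(V-\varphi)|\lesssim X$.
\end{enumerate}
The case $j=0$ is known. Assume (a) and (b) for some $j$. For every $\epsilon>0$ we have $|\varphi^{(i)}|\lesssim\varphi^{1-\epsilon}$. So (b) gives $|\partial_Y^iV|\lesssim V^{1-\epsilon}$, and hence $|\partial_Y^i(V^p)|\lesssim V^{p-i\epsilon}$. Thus $\partial_Y^if_1$ and $\partial_Y^if_2$ are continuous on $\mathcal T$ for $i\le j$. By (a), $f_1,f_2\in C^j(\mathcal T')$.

The formulas for $U_Y,V_Y$ in \eqref{der} now give (b) for $j+1$; the boundary terms are evaluated on $X=Y$, where (a) applies. The formulas for $U_X,V_X$ give $U_X,V_X\in C^j(\mathcal T')$. Together these give (a) for $j+1$.

So the Cauchy data on $4-\ell\le r\le4$ are $\varepsilon$ times a bounded family in $C^\infty$, and $u_0,v_0>0$ at $r=4$. We extend them by Seeley's operator \cite{Se}, which is continuous on $C^\infty$, and cut them off to $3<r<5$. The resulting radial data tend to zero in $C_0^\infty(B_5)$ as $\varepsilon\to0$. By uniqueness in $r>t$, any global radial weak solution with these data coincides with the constructed solution on $\mathcal T$. This contradicts Lemma \ref{L4}. \qed

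\end{document}
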